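# A short proof of Tenenbaum's theorem on series related to the Möbius function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenenbaum proved that $\sum\mu(n)\omega(n)/n$ vanishes when the least prime factor of $n$ is restricted to a set of primes having a natural density, and he bounded the partial sums. We give a short real-variable proof of both assertions, which also removes a logarithmic factor from the bound. Apart from the prime number theorem, it uses only Möbius inversion, counting and partial summation.

**Keywords:** Möbius function, least prime factor, sifted sums, partial summation.

**2020 Mathematics Subject Classification:** primary 11N37; secondary 11N25.

## 1. Introduction and statements

Write $P^-(n)$ and $P^+(n)$ for the least and the greatest prime factor of $n$, with $P^-(1):=\infty$ and $P^+(1):=1$. As usual, $\mu$ is the Möbius function, $\omega(n)$ counts the distinct primes dividing $n$, and $\log_k$ is the $k$-th iterate of the logarithm. The letters $p$, $q$ stand for primes, and $u:=(\log x)/\log y$ whenever $x\geqslant y\geqslant2$.

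Consider a set $\mathcal P$ of primes with density $\delta\in[0,1]$, in the sense that
$$\varepsilon_{\mathcal P}(t):=\frac1t\sum_{\substack{p\leqslant t\\ p\in\mathcal P}}\log p-\delta\to0\qquad(t\to\infty),\tag{1.1}$$
and put
$$\varepsilon^*_{\mathcal P}(y):=\sup_{t>y}|\varepsilon_{\mathcal P}(t)|,\qquad S_{\mathcal P}(x):=\sum_{\substack{n\leqslant x\\ P^-(n)\in\mathcal P}}\frac{\mu(n)\omega(n)}n.$$

Building on Alladi's duality between prime factors [2], Alladi and Johnson [3] showed that $S_{\mathcal P}(x)\to0$ when $\mathcal P$ consists of the primes in a reduced residue class. Tenenbaum [6; th. 1.1] reached the same conclusion from (1.1) alone and proved that, for fixed $b>5/3$,
$$S_{\mathcal P}(x)\ll\varepsilon_{\mathcal P}^*(y)\log u+\frac1u\qquad\big(\mathrm e^{(\log_2x)^b}\leqslant y\leqslant\sqrt x\big).\tag{1.2}$$
He treats the integers with $P^-(n)>y$ by the Selberg–Delange method. This involves two versions of Perron's formula, an approximation of sifted Euler products through the Laplace transform of Dickman's function, and Hankel contours.

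Two later works are closely related. Thakur [7] obtains, also by contour integration, an asymptotic formula for $S_{\mathcal P}(x)$ under the stronger hypothesis $\varepsilon_{\mathcal P}(t)\ll\exp\{-c(\log t)^\tau\}$. Alamoudi and Alladi [1] estimate the corresponding sums without the weight $1/n$. Their result completes a qualitative criterion from [3], expressed in terms of the two largest prime factors.

The aim of this note is to prove Tenenbaum's theorem by a direct argument, in a slightly stronger form.

**Theorem 1.1.** *If $\mathcal P$ satisfies (1.1), then*
$$\sum_{P^-(n)\in\mathcal P}\frac{\mu(n)\omega(n)}n=0.\tag{1.3}$$
*More precisely, let $b>5/3$. For $x\geqslant3$ and $\max\{2,\mathrm e^{(\log_2x)^b}\}\leqslant y\leqslant x$, we have*
$$S_{\mathcal P}(x)\ll\varepsilon^*_{\mathcal P}(y)+\frac1u,\tag{1.4}$$
*where the implied constant depends only on $b$.*

Since $u\geqslant2$ when $y\leqslant\sqrt x$, this contains (1.2). Section 3 shows that the dependence on $\varepsilon^*_{\mathcal P}(y)$ is now optimal.

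*Remark.* Let $\sigma>0$. Taking $\log y=\sqrt{\log x}$ and $\log y=(\log x)^{1/(1+\sigma)}$ respectively, we get
$$S_{\mathcal P}(x)\ll\begin{cases}(\log_2x)^{-\sigma}&\text{if }\varepsilon^*_{\mathcal P}(y)\ll(\log_2y)^{-\sigma},\\[2pt] (\log x)^{-\sigma/(1+\sigma)}&\text{if }\varepsilon^*_{\mathcal P}(y)\ll(\log y)^{-\sigma}.\end{cases}$$
The corresponding bounds in [6] carry extra factors $\log_3x$ and $(\log_2x)^{1/(1+\sigma)}$.

The proof starts, as in [7], by subtracting $\delta$ from the indicator function of $\mathcal P$ and extracting the least prime factor $p$ of $n$. This leaves a sifted sum $W(p)$. We do not evaluate it: partial summation only requires upper bounds for its size and for its variation.

The size is bounded in Lemma 2.1 by Möbius inversion, a step modelled on [3; §2] and [6; lemma 2.2], combined with Chebyshev's device of a logarithmic weight. The variation is bounded in Lemma 2.2. This second lemma appears to be new, and it is what replaces the contour integration.

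## 2. Proof of Theorem 1.1

Besides the elementary estimates of Chebyshev and Mertens, we use two standard forms of the prime number theorem:
$$M(v):=\sum_{n\leqslant v}\frac{\mu(n)}n\ll\frac1{(\log2v)^3}\qquad(v\geqslant1),\tag{2.1}$$
and, for fixed $b>5/3$,
$$\vartheta(t):=\sum_{p\leqslant t}\log p=t+O\big(t\,\mathrm e^{-(\log t)^{1/b}}\big)\qquad(t\geqslant2).\tag{2.2}$$
See for instance [4; th. 8.17] and [5; th. 12.2].

For $a\in\{0,1,2\}$, $x>0$ and $t\geqslant1$, define
$$W_a(x,t):=\sum_{\substack{m\leqslant x/t\\ P^-(m)>t}}\frac{\mu(m)\{a+\omega(m)\}}m.$$
This sum is empty when $t>x$.

**Lemma 2.1.** *For $x\geqslant1$ and $t\geqslant1$, we have*
$$W_a(x,t)\ll\frac{\log2t}{\log2x}.\tag{2.3}$$
*In particular, $W_a(x,t)\ll1$ for all $x>0$, $t\geqslant1$.*

*Proof.* Let $\mathcal E$ be the set of integers with at most one distinct prime factor exceeding $t$. Each $n\in\mathcal E$ factors as $n=rs$, where $P^+(r)\leqslant t$ and $s$ is either 1 or a power of a prime $>t$. Summing $\log(2tn)=\log 2t+\log r+\log s$, we find, for $D>0$,
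$$\sum_{\substack{n\leqslant D\\ n\in\mathcal E}}\log(2tn)\leqslant D\log2t+D\sum_{p\leqslant t}\frac{\log p}{p-1}+\sum_{P^+(r)\leqslant t}\ \sum_{p^\nu\leqslant D/r}\log p^\nu\ll D\log2t.\tag{2.4}$$
Indeed, the last inner sum is $\ll D/r$, and $\sum_{P^+(r)\leqslant t}1/r=\prod_{p\leqslant t}(1-1/p)^{-1}\ll\log2t$.

If $n$ has exactly $k$ distinct prime factors exceeding $t$, then
$$g(n):=\sum_{\substack{m\mid n\\ P^-(m)>t}}\mu(m)\{a+\omega(m)\}=\sum_{j=0}^k(-1)^j\binom kj(a+j)$$
equals $a$, $-1$ or $0$ according as $k=0$, $k=1$ or $k\geqslant2$. So $g$ is bounded and supported on $\mathcal E$. With $X:=x/t$, Möbius inversion gives
$$W_a(x,t)=\sum_{n\leqslant X}\frac{g(n)}nM\Big(\frac Xn\Big).$$
For $n\leqslant X$ we have $\log2x=\log(2tn)+\log(X/n)\ll\log(2tn)\log(2X/n)$. Hence, by (2.1),
$$W_a(x,t)\log2x\ll\sum_{\substack{n\leqslant X\\ n\in\mathcal E}}\frac{\log(2tn)}{n\{\log(2X/n)\}^2}.$$
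By (2.4), the range $X/2^j<n\leqslant X/2^{j-1}$ contributes $\ll(\log2t)/j^2$. Summing over $j\geqslant1$ proves (2.3). $\square$

From now on, write $W(t):=W_1(x,t)$.

**Lemma 2.2.** *For $x\geqslant3$ and $y\geqslant2$, we have, with $k$ running through the integers,*
$$\sum_{k>y}\frac{|W(k)-W(k+1)|}{\log k}\ll\frac{\log_2x}{\log y}.\tag{2.5}$$

*Proof.* The difference $W(k)-W(k+1)$ is the sum of $\mu(m)\{1+\omega(m)\}/m$ over two disjoint families of integers:

(i) $m\leqslant x/(k+1)$ and $P^-(m)=k+1$;

(ii) $x/(k+1)<m\leqslant x/k$ and $P^-(m)>k$.

Family (i) is empty unless $k+1$ is a prime $q$. In that case, extracting the factor $q$ shows that its sum is $-W_2(x/q,q)/q$, which is $\ll1/q$ by Lemma 2.1. The total contribution to (2.5) is therefore
$$\ll\sum_{q>y}\frac1{q\log q}\ll\frac1{\log y}.$$

In family (ii), we have $k=k_m:=\lfloor x/m\rfloor$, so $m$ belongs to
$$\mathcal M:=\{m\geqslant1:\ y<k_m<P^-(m)\}.$$
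Now $1/m\leqslant2k_m/x$, and $k_m$ is the number of multiples of $m$ not exceeding $x$. Thus the contribution to (2.5) is at most
$$\sum_{m\in\mathcal M}\frac{1+\omega(m)}{m\log k_m}\leqslant\frac2x\sum_{n\leqslant x}\{1+\omega(n)\}\sum_{\substack{m\mid n\\ m\in\mathcal M}}\frac1{\log k_m}.\tag{2.6}$$

Fix $n\leqslant x$. If $m\in\mathcal M$ divides $n$, then $n/m\leqslant k_m<P^-(m)$. So $m$ is precisely the part of $n$ composed of primes exceeding $k_m$. If $m'<m$ is another such divisor, then $k_{m'}\geqslant k_m$, whence $m'\mid m$ and
$$k_{m'}\geqslant(m/m')\,k_m\geqslant P^-(m)\,k_m>k_m^2.$$
The numbers $\log k_m$ in the inner sum of (2.6) therefore exceed $\log y$ and at least double from one to the next. Hence that sum is at most $2/\log y$. Since $\sum_{n\leqslant x}\{1+\omega(n)\}\ll x\log_2x$, the lemma follows. $\square$

*Completion of the proof.* Put $\beta(p):=\mathbf 1_{\mathcal P}(p)-\delta$, so that $|\beta(p)|\leqslant1$. Writing each squarefree $n>1$ as $pm$ with $P^-(m)>p$, we obtain
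$$S_{\mathcal P}(x)=\delta W_0(x,1)-\sum_{p\leqslant y}\frac{\beta(p)W(p)}p-\sum_{p>y}\frac{\beta(p)W(p)}p.\tag{2.7}$$
By Lemma 2.1, the first two terms are
$$\ll\frac1{\log x}\Big(1+\sum_{p\leqslant y}\frac{\log p}p\Big)\ll\frac1u.$$

For the third, set
$$R(t):=\sum_{y<p\leqslant t}\beta(p)\log p=\Big[v\,\varepsilon_{\mathcal P}(v)-\delta\{\vartheta(v)-v\}\Big]_{v=y}^{v=t}\qquad(t\geqslant y).$$
For $v\geqslant y$, we have $|\varepsilon_{\mathcal P}(v)|\leqslant\varepsilon_{\mathcal P}^*(y)$, the case $v=y$ following from right-continuity. We also have $(\log v)^{1/b}\geqslant\log_2x$, so (2.2) gives $\vartheta(v)-v\ll v/\log x$. Thus
$$R(t)\ll\eta t,\qquad\text{where}\quad\eta:=\varepsilon^*_{\mathcal P}(y)+\frac1{\log x}.$$
Since $W(k)=0$ for $k>x$, partial summation and the two lemmas yield
$$\begin{aligned}\sum_{p>y}\frac{\beta(p)W(p)}p&=\sum_{y<k\leqslant x}R(k)\Big\{\frac{W(k)}{k\log k}-\frac{W(k+1)}{(k+1)\log(k+1)}\Big\}\\
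&\ll\eta\sum_{y<k\leqslant x}\Big\{\frac{|W(k)-W(k+1)|}{\log k}+\frac{|W(k+1)|}{k\log k}\Big\}\\
&\ll\eta\Big\{\frac{\log_2x}{\log y}+\frac1{\log x}\sum_{k\leqslant x}\frac1k\Big\}\ll\eta.\end{aligned}$$
As $1/\log x\ll1/u$, this proves (1.4). Taking $y=\exp\sqrt{\log x}$ and letting $x\to\infty$ gives (1.3). $\square$

**Remark 2.3.** The Korobov–Vinogradov estimate (2.2) was used only to bound $R(t)$ in the full range $b>5/3$. De la Vallée Poussin's error term suffices when $b>2$. For (1.3), it is enough to have (2.1) and $\vartheta(t)\sim t$.

## 3. A special case

The following thinned version of an example of Alladi, recorded in [6; §1], tests the sharpness of (1.4). Let $p_j$ be the $j$-th prime.

**Proposition 3.1.** *Let $h\geqslant1$ be an integer and let $\mathcal P=\mathcal P(x):=\{p_j:\ h\mid j,\ \sqrt x<p_j\leqslant x\}$, so that $\delta=0$. Then $\varepsilon_{\mathcal P}^*(y)\ll1/h$ for all $y\geqslant2$, with an absolute implied constant. For fixed $h$, we have*
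$$S_{\mathcal P}(x)\to-\frac{\log2}h\qquad(x\to\infty).$$

*Proof.* At most $\pi(t)/h$ elements of $\mathcal P$ are $\leqslant t$, so the first assertion follows from Chebyshev's bound. An integer $1<n\leqslant x$ with $P^-(n)>\sqrt x$ is prime. Since $1/p_j$ is decreasing, it follows that
$$S_{\mathcal P}(x)=-\sum_{p\in\mathcal P}\frac1p=-\frac1h\sum_{\sqrt x<p\leqslant x}\frac1p+O\Big(\frac1{\sqrt x}\Big),$$
and Mertens' formula gives the limit. $\square$

Choosing $y=\exp\sqrt{\log x}$, we see that no bound uniform in $\mathcal P$ can replace $\varepsilon^*_{\mathcal P}(y)$ in (1.4) by $\varphi(\varepsilon^*_{\mathcal P}(y))$, where $\varphi(v)=o(v)$ as $v\to0$.
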